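\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\e}{\mathbf e}
\newcommand{\ve}{\varepsilon}
\newcommand{\rbar}{\overline r}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
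\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\title{Finite length for unramified $\GL_2$ via a ramified torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K/\Qp$ be unramified of degree $f$. Breuil, Herzig, Hu, Morra and Schraen showed that, in the generic minimal case, the representations of $\GL_2(K)$ cut out in the mod $p$ cohomology of Shimura curves are multiplicity free of length at most $f+1$, and uniserial when the local Galois representation is nonsplit. We give a much shorter proof of their theorem. The main step is that the dual of every subrepresentation is free over the Iwasawa algebra of a ramified torus.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main results}\label{sec:results}

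Let $F$ be a totally real field in which the prime $p$ is inert. Write $K$ for its completion at $p$, $\cO$ for the integers of $K$, and put $f=[K:\Qp]$, $q=p^f$, $G=\GL_2(K)$. Let $D$ be a quaternion algebra over $F$ that splits at $p$ and at a single real place, and let $X_V$ be its Shimura curve of level $V$. We fix a level $V^p$ away from $p$, a large enough finite field $\F$ of characteristic $p$, and a continuous absolutely irreducible $\rbar:\Gal(\overline F/F)\to\GL_2(\F)$ for which the $G$-representation
\begin{equation}\label{eq:pi}
\pi=\varinjlim_{V_p}\Hom_{\Gal(\overline F/F)}\big(\rbar,H^1_{\text{\'et}}(X_{V^pV_p}\times_F\overline F,\F)\big)
\end{equation}
is nonzero. Let $\rhobar$ be the restriction of $\rbar^\vee$ to $\Gal(\overline K/K)$.

Denote by $\omega$ the mod $p$ cyclotomic character and by $\omega_f,\omega_{2f}$ the fundamental characters. Class field theory is normalized by geometric Frobenius. We call $\rhobar$ \emph{$n$-generic} if its restriction to inertia is a twist of
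\begin{equation}\label{eq:rho}
\begin{pmatrix}\omega_f^{h}&*\\0&1\end{pmatrix}\quad\text{or}\quad
\begin{pmatrix}\omega_{2f}^{h}&0\\0&\omega_{2f}^{qh}\end{pmatrix},
\qquad h=\sum_{j=0}^{f-1}(r_j+1)p^j,
\end{equation}
with $n\le r_j\le p-3-n$ for all $j$, except that in the second case the range for $r_0$ is $n+1\le r_0\le p-2-n$. As in \cite{BHHMS3}, we call $\rbar$ \emph{generic} if
\begin{itemize}
\item it stays absolutely irreducible over $F(\sqrt[p]{1})$;
\item its framed local deformation rings over $W(\F)$ are formally smooth at the finite places prime to $p$ where $D$ or $\rbar$ is ramified;
\item $\rhobar$ is $\max\{12,2f+1\}$-generic.
\end{itemize}
When $\rhobar\cong\smatr{\psi_1}{*}{0}{\psi_2}$, we put
\[
\pi_{\rm sub}=\Ind_{B}^G(\psi_2\otimes\psi_1\omega^{-1}),\qquad
\pi_{\rm quot}=\Ind_{B}^G(\psi_1\otimes\psi_2\omega^{-1}),
\]
where $B$ is the upper triangular Borel subgroup. Our goal is a new proof of the main theorem of \cite{BHHMS3}.

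\begin{thm}[Breuil--Herzig--Hu--Morra--Schraen]\label{thm:main}
Suppose that $\rbar$ is generic and that the $\GL_2(\cO)$-socle of $\pi$ is multiplicity free (the case $r=1$ of \cite{BHHMS3}).
\begin{enumerate}
\item For $\rhobar$ irreducible, $\pi$ is irreducible and supersingular.
\item For $\rhobar$ split reducible, $\pi\cong\pi_{\rm sub}\oplus\pi'\oplus\pi_{\rm quot}$ for some $\pi'$.
\item For $\rhobar$ nonsplit reducible, $\pi$ is uniserial, and it has a filtration whose graded pieces are, from the bottom up, $\pi_{\rm sub}$, some $\pi'$, and $\pi_{\rm quot}$.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)} we have $\pi'=0$ if $f=1$. If $f\ge2$, the length of $\pi'$ lies between $1$ and $f-1$, and its constituents are supersingular and pairwise non-isomorphic.
\end{thm}

Part (i) and the case $f=2$ go back to \cite{BHHMS2} and \cite{HW}. The general proof in \cite{BHHMS3} first determines the graded module of $\pi^\vee$, using all the groups $\Ext^i(\chi,\pi)$ for characters $\chi$ of the Iwahori subgroup. It then compares characteristic cycles by means of self-duality and $(\varphi,\Gamma)$-modules. In the nonsplit case it also needs a theorem of Y.~Wang on the ranks of these modules and an extension of \cite[\S\S~17--19]{BP}. Bertoletti \cite{Be1,Be2} carried this method over to higher multiplicity.

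More recently, Zhao \cite{Zh} proved that the dual of an infinite-dimensional admissible representation satisfying a Casimir condition is finitely generated and faithful over the Iwasawa algebra of a ramified torus. From this, Dotto, Le, Le Hung and Morra \cite{DLLM} obtained a very short proof that the length is finite, for any $K$ and without genericity. Their argument does not give irreducibility, the bound $f+1$, multiplicity freeness or uniseriality. We use Zhao's torus and show that for generic representations faithfulness improves to \emph{freeness}. This is enough to recover the whole theorem.

We take three facts from the global theory, all of which predate \cite{BHHMS3}. The notation is explained in \S~\ref{sec:notation} and \S~\ref{sec:weights}. Under the hypotheses of Theorem~\ref{thm:main}:
\begin{enumerate}[label=(\Alph*)]
\item $\pi$ has a central character and $\pi^{K_1}\cong D_0(\rhobar)$;
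\item every character of $I$ occurring in $\pi^{I_1}$ has multiplicity one in $\pi[\m^3]$;
\item if $\rhobar\cong\smatr{\psi_1}{*}{0}{\psi_2}$, split or not, then $\pi_{\rm sub}$ is a subrepresentation and $\pi_{\rm quot}$ is a quotient of $\pi$.
\end{enumerate}
For (A) and (B) see \cite[Thms.~1.5, 1.9]{BHHMS1} when $\rhobar$ is semisimple. Otherwise see \cite[Thm.~1.3]{HW}, or \cite[Thm.~6.3(ii) and proof of Thm.~5.1]{Wa} with \cite[Prop.~6.4.6]{BHHMS1}. For (C) see \cite[\S~10]{HW} in the nonsplit case and the first statement of \cite[Thm.~1.17]{BHHMS2} in the split case. (The latter paper works with unitary groups, and the proof for Shimura curves is the same.) Fact (C), which comes from local-global compatibility and self-duality, is used only in \S~\ref{sec:end}, to identify the two ends of $\pi$. The rest is a local statement.

\begin{thm}\label{thm:local}
Let $\rhobar$ be $\max\{5,2f+1\}$-generic, and let $\pi$ be any smooth representation of $G$ over $\F$ satisfying \textup{(A)} and \textup{(B)}. Then $\pi$ is multiplicity free of length at most $f+1$. It is irreducible if $\rhobar$ is irreducible, and uniserial if $\rhobar$ is nonsplit reducible.
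\end{thm}

Conditions (A) and (B) are the first two of the four hypotheses of \cite[\S~2.1]{BHHMS3}. The other two, self-duality and the dimensions of the $\Ext$ groups, are therefore not needed for this statement. We use no $(\varphi,\Gamma)$-modules, no characteristic cycles, and no result of \cite{BHHMS3}, \cite{Zh} or \cite{DLLM}.

\subsection{A sketch of the proof}

Let $S$ be the Iwasawa algebra of the ramified torus, a power series ring in $f$ variables. Let $\pi_1\subset\pi$ be a subrepresentation. By (B), $M=\pi_1^\vee$ is generated over $S$ in degrees at most $f$. The obstruction to its freeness is its local cohomology in degrees $<f$. These groups carry a smooth action of $G$ and are not faithful over $S$. Conjugating the torus towards the unipotent subgroup then shows that $\SL_2(K)$ acts trivially on them. By genericity they have no extensions with $M/\m^{f+1}M$, and this forces $M$ to be free (\S~\ref{sec:free}).

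Consequently $\pi\to\pi/\pi_1$ splits over $S$, so vectors of small degree in $\pi/\pi_1$ lift to vectors of small degree in $\pi$. In that range an eigenvector is determined by its character. We read off that the $\GL_2(\cO)$-socle of $\pi/\pi_1$ comes from $\pi^{K_1}$, so that $\pi_1$ is determined by $\pi_1^{K_1}$ (\S~\ref{sec:socle}).

It remains to list the possible $\pi_1^{K_1}$ (\S\S~\ref{sec:ss}--\ref{sec:nonss}). The moves between Serre weights used for this are those of \cite[Thm.~15.4]{BP} and \cite[\S~4.3]{BHHMS3}. They become easy to justify once we can work in the quotient $\pi/\pi_1$.

\subsection{Notation and preliminaries}\label{sec:notation}

We assume $p\ge5$ and fix an embedding $\F_q\subset\F$. Indices $j\in\{0,\dots,f-1\}$ are read modulo $f$. Let $K_0=\GL_2(\cO)$, let $K_1$ be its first congruence subgroup, $I$ the upper Iwahori subgroup, $I_1$ the pro-$p$ radical of $I$, and $Z_1=1+p\cO$ the centre of $I_1$. We identify characters of $I$ with characters of the group $H$ of diagonal Teichm\"uller matrices, and we set $\alpha_j(\diag(x,y))=(x/y)^{p^j}$. The matrix $\Pi=\smatr01p0$ normalizes $I_1$ and conjugates a character $\chi$ to $\chi^s:\diag(x,y)\mapsto\chi(\diag(y,x))$. We write $\pi^\vee$ for the linear dual of $\pi$.

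Let $\Lambda=\F[[I_1/Z_1]]$, with maximal ideal $\m$. Put
\[
u_+(b)=\smatr1b01,\qquad u_-(b)=\smatr10{pb}1,\qquad
Y_j^\pm=\sum_{\lambda\in\F_q^\times}\lambda^{-p^j}u_\pm([\lambda]).
\]
For each sign the $Y_j^\pm$ generate the maximal ideal of $\F[[u_\pm(\cO)]]$, and $H$ acts on $Y_j^\pm$ by $\alpha_j^{\pm1}$. Let $y_j,z_j$ be the classes of $Y_j^+,Y_j^-$ in $\m/\m^2$. By \cite[\S~5.3]{BHHMS1} and \cite[\S~3.1]{BHHMS2}, the graded ring $A=\bigoplus_{k\ge0}\m^k/\m^{k+1}$ is the enveloping algebra of the Lie algebra $\mathfrak g$ with basis $y_j,z_j,h_j$ whose only nonzero brackets are $[y_j,z_j]=h_j$. The left ideal $J$ generated by the $y_jz_j$ and $z_jy_j$ is two-sided, and $A/J=\bigotimes_j\F[y_j,z_j]/(y_jz_j)$. For a $\Lambda$-module with no other filtration specified, $\gr$ refers to the $\m$-adic filtration.

We use the following standard facts \cite[\S\S~I.6--I.7]{LvO}. If $L$ is a $\Lambda$-module with a good filtration, a graded free resolution of $\gr L$ of finite type lifts to a filtered free resolution of $L$, and filtered maps lift to filtered maps of such resolutions. Since $|H|$ is prime to $p$, this can be done $H$-equivariantly when $H$ acts. In particular, lifting the Chevalley--Eilenberg resolution $A\otimes\bigwedge^\bullet\mathfrak g$ of $\F$ gives, for characters $\chi,\chi'$ of $I$ and any $i$,
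\begin{equation}\label{eq:ext}
\Ext^i_{\F[[I/Z_1]]}(\chi,\chi')\ne0\ \Longrightarrow\ \chi'=\chi\prod_j\alpha_j^{k_j}\text{ for some }k_j\in\{-1,0,1\}.
\end{equation}

\section{Freeness over a ramified torus}\label{sec:free}

We show that the duals of all subrepresentations of a suitably generic representation are free over a commutative subring of $\Lambda$. No Galois representation appears in this section.

\subsection{The theorem}

For $b\in\cO$ put $u(b)=\exp(b\Pi)\in 1+b\Pi+p\cO[\Pi]$. This identifies $\cO$ with a closed subgroup $U$ of $I_1/Z_1$, which contains the torus of \cite{Zh} as an open subgroup. Let $S=\F[[U]]$, with maximal ideal $\n$. It is the power series ring in the elements $\sum_\lambda\lambda^{-p^j}u([\lambda])$. As $u(b)$ and $u_+(b)u_-(b)$ agree in the Frattini quotient of $I_1/Z_1$, the classes of these elements in $\m/\m^2$ are
\[t_j=y_j+z_j.\]
We write $\F[t]=\F[t_0,\dots,t_{f-1}]\subset A$ and $\ft=(t_0,\dots,t_{f-1})\subset\F[t]$.

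Call a character $\chi$ of $I$ \emph{strongly regular} if no character $\chi\prod_j\alpha_j^{k_j}$ with $k_j\in\{-1,0,1\}$ factors through the determinant.

\begin{thm}\label{thm:free}
Let $\pi$ be an admissible smooth representation of $G$ over $\F$ with a central character. Suppose that $J$ kills $\gr\pi^\vee$ and that all characters occurring in $\pi[\m^{f+1}]$ are strongly regular. Then for every subrepresentation $\pi_1\subset\pi$:
\begin{enumerate}
\item $\pi_1^\vee$ is a finite free $S$-module;
\item for all $k\ge1$, the image of $\pi[\m^{f+k}]$ in $\pi/\pi_1$ contains $(\pi/\pi_1)[\m^k]$.
\end{enumerate}
\end{thm}

Part (i) already bounds the length of $\pi$ by the $S$-rank of $\pi^\vee$.

\subsection{Preliminaries on the torus}

We prove three lemmas. The finite generation in the first, and the second, are variants of the two halves of \cite[Thm.~1.1]{Zh}. Zhao treats modules over a compact group; the action of all of $G$ allows a quick proof. The faithfulness of the unipotent Iwasawa algebra, which we reprove along the way, is due to Hu, Morra and Schraen \cite{HMS}.

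\begin{lem}\label{lem:gen}
Let $M$ be a finitely generated $\Lambda$-module with $J\gr M=0$. Then $\gr M$ is finite over $\F[t]$, $M$ is finite over $S$, and $\m^{f+k}M\subset\n^kM$ for all $k\ge1$.
\end{lem}

\begin{proof}
In $A/J$ we have $y_j^2=t_jy_j$, so $A/J$ is generated over $\F[t]$ by the squarefree monomials in the $y_j$. Hence $\gr M$ is generated over $\F[t]$ in degrees $\le f$. This gives $\m^dM\subset\n^kM+\m^{d+1}M$ for $d\ge f+k$, and the inclusion follows because $\n^kM$ is closed. In particular $M/\n M$ is finite, so $M$ is finite over $S$ by the topological Nakayama lemma.
\end{proof}

\begin{lem}\label{lem:faithful}
Let $V$ be a smooth representation of $G/Z_1$ over $\F$ that is killed by a nonzero element of $S$. Then $\SL_2(K)$ acts trivially on $V$.
\end{lem}

\begin{proof}
Write this element as $\int u(b)\,d\mu(b)$ for a nonzero measure $\mu\in\F[[\cO]]$. If $m$ is a power of $|\F|$, its $m$-th power is $\int u(mb)\,d\mu(b)$. Conjugating by $\diag(1,m)$, we see that $V$ is killed by
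\[
\int\exp\begin{pmatrix}0&b\\pm^2b&0\end{pmatrix}d\mu(b).
\]
As $m\to\infty$ the integrand tends uniformly to $u_+(b)$. Since $V$ is smooth, $\mu$ lies in the ideal $\mathfrak a\subset\F[[\cO]]$ of those $\nu$ for which $\int u_+(b)\,d\nu(b)$ kills $V$. Conjugation by $\diag(a,1)$ shows that $\mathfrak a$ is stable under pushforward by $b\mapsto ab$, for every nonzero $a\in\cO$.

Suppose that $\F[[\cO]]/\mathfrak a$ has positive Krull dimension. Then it has a quotient which is a one-dimensional domain, whose fraction field $L$ is a local field of characteristic $p$. The map $\F[[\cO]]\to L$ is integration of a nontrivial continuous character $\psi:\cO\to L^\times$. Thus $\int\psi(ab)\,d\mu(b)=0$ for all nonzero $a\in\cO$, and for $a=0$ by continuity. As $L^\times$ has no $p$-torsion, $\psi$ is nontrivial on every nonzero ideal of $\cO$. So the functions $b\mapsto\psi(ab)$ separate points, and they span a unital subalgebra of $C(\cO,L)$. Such a subalgebra is dense by Kaplansky's Stone--Weierstrass theorem \cite{Ka}. This gives $\mu=0$, a contradiction.

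Hence $\mathfrak a$ is open, and $u_+(p^k)-1=(u_+(1)-1)^{p^k}$ kills $V$ for large $k$. The $G$-conjugates of $u_+(p^k)$ generate $\SL_2(K)$.
\end{proof}

By Poincar\'e--Birkhoff--Witt, $A$ is a free right $\F[t]$-module on the monomials in the $y_j,h_j$. Lifting these monomials writes $\Lambda$, as a filtered right $S$-module, as a product of shifted copies of $S$. So $\Lambda$ is flat over $S$, and the induced filtration on $\Lambda\n^k$ has graded module $A\ft^k$. For a $\Lambda$-module $M$, the usual local cohomology over $S$ is therefore
\[H^i_\n(M)=\varinjlim_k\Ext^i_\Lambda(\Lambda/\Lambda\n^k,M).\]
It receives a natural map from $H^i_\m(M)=\varinjlim_k\Ext^i_\Lambda(\Lambda/\m^k,M)$.

\begin{lem}\label{lem:compare}
For $M$ as in Lemma~\ref{lem:gen}, the map $H^i_\m(M)\to H^i_\n(M)$ is bijective for all $i$.
\end{lem}

\begin{proof}
Put $N=\gr M$, and give $L_k=\m^k/\Lambda\n^k$ the filtration induced from $\Lambda$. We must show that $\varinjlim_k\Ext^i_\Lambda(L_k,M)=0$ for each $i$. There are exact sequences
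\begin{equation}\label{eq:L}
0\to\gr L_k\to A/A\ft^k\to A/A_{\ge k}\to0.
\end{equation}

\textbf{Step 1.} We show that $\varinjlim_k\Ext^i_A(\gr L_k,N)=0$.
The ring $A$ is finite over the central subring generated by the $y_j^p,z_j^p,h_j$, and the elements $h_j$ and $y_j^pz_j^p$ kill $N$. Over a noetherian ring, a central element that is locally nilpotent on a module is locally nilpotent on its injective hull, by Fitting's lemma. So $h_j$ and $y_j^pz_j^p$ are locally nilpotent on each term $E$ of a minimal injective resolution of $N$. Since $t_j^p=y_j^p+z_j^p$, a vector of $E$ killed by a power of $\ft$ is killed by a graded ideal of finite codimension, hence by some $A_{\ge k}$. By \eqref{eq:L} this says that $\varinjlim_k\Hom_A(\gr L_k,E)=0$.

\textbf{Step 2.} We show that $\Ext^i_A(\gr L_k,N)$ lies in degrees $\le d$, with $d$ independent of $k$.
The spaces $\Ext^{i+1}_A(\F,N)$ and $\Ext^i_{\F[t]}(\F,N)$ are finite-dimensional, because $N$ is finite over the above central subring and over $\F[t]$. Let $d$ bound their degrees from above. The modules $A/A_{\ge k}$ and $\F[t]/\ft^k$ are successive extensions of copies of $\F$ placed in degrees $\ge0$. So $\Ext^{i+1}_A(A/A_{\ge k},N)$ and $\Ext^i_A(A/A\ft^k,N)=\Ext^i_{\F[t]}(\F[t]/\ft^k,N)$ lie in degrees $\le d$. Now use \eqref{eq:L}.

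\textbf{Step 3.} Lift graded free resolutions of finite type of the $\gr L_k$ to resolutions $P_k$ of the $L_k$, with filtered transition maps. The complex $\Hom_\Lambda(P_k,M)$ has a complete exhaustive decreasing filtration, and its graded complex computes $\Ext_A(\gr L_k,N)$. Take an $i$-cocycle. By Step 1, after increasing $k$ and subtracting a coboundary, we can raise its filtration degree by one. After finitely many repetitions this degree exceeds $d$. By Step 2 we can then continue without increasing $k$, so the cocycle is a coboundary by completeness.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
(i) The hypotheses on $\pi$ pass to $\pi_1$. Put $M=\pi_1^\vee$ and $\overline M=M/\m^{f+1}M$.

\textbf{Step 1.} We make $G$ act on local cohomology.
The dual $M$ is a module over the ring $\F[G/Z_1]\otimes_{\F[I_1/Z_1]}\Lambda$ of \cite[\S~1]{Ko}, which is free over $\Lambda$ on both sides. Choose an injective resolution $M\to E^\bullet$ over this ring. By flatness it is also an injective resolution over $\Lambda$ and over $S$. Let $C\subset E^\bullet$ be the subcomplex of smooth vectors, that is, of vectors killed by a power of $\m$. It is a complex of smooth $G/Z_1$-representations. By Lemma~\ref{lem:compare} its inclusion in the $\n$-power torsion subcomplex $R\Gamma_\n(M)$ of $E^\bullet$ is a quasi-isomorphism. In particular $H^i(C)=H^i_\n(M)$ vanishes for $i>f$.

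As $M$ is finite over the domain $S$, multiplication by some nonzero $s\in S$ on $M$ factors through a finite free $S$-module. Hence $s$ kills $H^i(C)$ for $i<f$, and $\SL_2(K)$ acts trivially on these groups by Lemma~\ref{lem:faithful}. Since $I_1\subset Z_1\SL_2(K)$, their restrictions to $I$ are direct sums of characters factoring through the determinant.

\textbf{Step 2.} We show that the edge map
\[
\partial_M:\ M/\n M=\Ext^f_S(\F,M)\longrightarrow\Hom_S(\F,H^f_\n(M))
\]
is injective. (The equality holds naturally for every $S$-module, by the Koszul complex.)

The characters of $\overline M$ are strongly regular. By Step 1 and \eqref{eq:ext}, there is no nonzero map $\tau_{<f}C\to\overline M$ in the derived category of $\F[[I/Z_1]]$-modules. So the composite $C\to E^\bullet\simeq M\to\overline M$ factors as
\[
C\longrightarrow H^f(C)[-f]\longrightarrow\overline M.
\]
Restrict to $S$ and apply $\Ext^f_S(\F,-)$. Since $C\simeq R\Gamma_\n(M)$, the first arrow becomes $\partial_M$ and the composite becomes $M/\n M\to\overline M/\n\overline M$. The latter map is bijective by Lemma~\ref{lem:gen}, so $\partial_M$ is injective.

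\textbf{Step 3.} Choose a surjection $\phi:S^d\to M$ that is bijective modulo $\n$. Recall that $H^f_\n(S)$ is the injective hull of $\F$, a faithful $S$-module, and that $\partial_S$ is bijective. By Step 2 and naturality, $H^f_\n(\phi)$ is injective on the socle of $H^f_\n(S)^d$, hence injective. If $x\in\ker\phi$, then $x:S\to S^d$ must therefore induce zero on $H^f_\n$. So the coordinates of $x$ kill $H^f_\n(S)$, and $x=0$. Thus $M$ is free.

(ii) By (i) the surjection $\pi^\vee\to\pi_1^\vee$ splits over $S$, hence so does $\pi\to\pi/\pi_1$. So $\pi[\n^k]$ maps onto $(\pi/\pi_1)[\n^k]$, which contains $(\pi/\pi_1)[\m^k]$. Finally $\pi[\n^k]\subset\pi[\m^{f+k}]$ by Lemma~\ref{lem:gen}.
\end{proof}

\section{The socles of quotients of \texorpdfstring{$\pi$}{pi}}\label{sec:socle}

We show that the $K_0$-socle of every quotient of $\pi$ comes from $\pi^{K_1}$.

From here to the end of \S~\ref{sec:nonss}, $\rhobar$ and $\pi$ are as in Theorem~\ref{thm:local}, and $n=\max\{5,2f+1\}$. Note that $\pi$ is admissible by (A). After twisting, we assume that $\rhobar$ has exactly the form \eqref{eq:rho} on inertia.

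\subsection{Preliminaries on Serre weights}\label{sec:weights}

We label weights by points of $\Z^f$, as in the extension graph of \cite{LLLM} and \cite[\S~2.4]{BHHMS1}, and restate in these terms what we need from \cite{BP}.

Let $\e_j$ be the standard basis of $\Z^f$. For $a,b\in\Z^f$, let $[a,b]$ be the set of $c\in\Z^f$ such that each $c_j$ lies between $a_j$ and $b_j$, in either order. Put $\theta_j=1$, except that $\theta_0=-1$ if $\rhobar$ is irreducible. For $a\in\Z^f$ define
\[
s_j(a)=\begin{cases}r_j+\theta_ja_j&\text{if $a_{j+1}$ is even,}\\ p-2-r_j-\theta_ja_j&\text{if $a_{j+1}$ is odd,}\end{cases}
\qquad
e(a)=\frac12\Big(a_0(q-1)+\sum_{j=0}^{f-1}(r_j-s_j(a))p^j\Big),
\]
and $\chi_a(\diag(x,y))=x^{\sum_js_j(a)p^j}(xy)^{e(a)}$. If all $s_j(a)$ lie between $1$ and $p-2$, there is a unique irreducible $K_0$-representation $\sigma_a$ with $\sigma_a^{I_1}=\chi_a$, namely
\[\sigma_a=\bigotimes_j(\mathrm{Sym}^{s_j(a)}\F^2)^{\mathrm{Fr}^j}\otimes{\det}^{e(a)}.\]
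This applies to all $a$ in $\Omega=\{-1,0,1,2\}^f$, where in fact $4\le s_j(a)\le p-6$.

Put $\ve_j(a)=\theta_j(-1)^{a_{j+1}}$. If $b=a+\sum_jk_j\ve_j(a)\e_j$, then $s_j(b)$ is $s_j(a)+k_j$ for $k_{j+1}$ even and $p-2-s_j(a)-k_j$ for $k_{j+1}$ odd. In particular
\begin{equation}\label{eq:rules}
\chi_a\alpha_j^{\pm1}=\chi_{a\pm2\ve_j(a)\e_j},\qquad
\chi_a^s=\chi_{a^s}\quad\text{where } a^s=a-\ve(a).
\end{equation}
The tuples that \cite{BP} use for the injective envelope of $\sigma_a$ correspond to $k\in\{-1,0,1\}^f$, and those for the principal series to $k\in\{-1,0\}^f$. With this dictionary we have the following facts.

\begin{enumerate}[label=(W\arabic*)]
\item For $a\in\Omega$, the constituents of the $\GL_2(\F_q)$-injective envelope of $\sigma_a$ are the $\sigma_b$ with $|b_j-a_j|\le1$ for all $j$. For such $b$ there is a unique $\GL_2(\F_q)$-representation $I(a,b)$ with socle $\sigma_a$ and cosocle $\sigma_b$ in which $\sigma_a$ occurs once. Its constituents are the $\sigma_c$ with $c\in[a,b]$, each occurring once \cite[Lemma~3.2, Cors.~3.12, 4.11]{BP}. By uniqueness, its subrepresentation with cosocle $\sigma_c$ is $I(a,c)$, and its quotient with socle $\sigma_c$ is $I(c,b)$.
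\item If $a,a^s\in\Omega$, then $\Ind_I^{K_0}\chi_a\cong I(a^s,a)$ \cite[Lemma~2.2, Thm.~2.4]{BP}.
\item If $a,b\in\Omega$ and $\Ext^1_{K_0/Z_1}(\sigma_a,\sigma_b)\ne0$, then $a$ and $b$ differ in at most one coordinate \cite[Cor.~5.6]{BP}.
\item The Serre weights of $\rhobar$ are the $\sigma_w$ with $w\in\cW=\prod_j\cW_j$. Here $\cW_j=\{0,1\}$ for $j$ in a certain set $J_{\rhobar}$, and $\cW_j=\{0\}$ otherwise. The set $J_{\rhobar}$ contains all indices if and only if $\rhobar$ is semisimple (\cite[\S~11]{BP}, \cite[\S~4]{Br}).
\item $D_0(\rhobar)=\bigoplus_{w\in\cW}D_w$, where $D_w$ is the largest subrepresentation of the $\GL_2(\F_q)$-injective envelope of $\sigma_w$ such that no Serre weight of $\rhobar$ occurs in $D_w/\sigma_w$. The representation $D_0(\rhobar)$ is multiplicity free \cite[\S~13]{BP}.
\end{enumerate}

For $b\in\Z^f$, let $b^\circ$ be the point of $\cW$ nearest to $b$. Put
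\[
\cD=\{b\in\Z^f:|b_j-b_j^\circ|\le1\text{ for all }j\},\qquad
\cP=\{a\in\Z^f:[a^s,a]\cap\cW\ne\emptyset\},
\]
so that $\cW\subset\cP\subset\cD\subset\Omega$. By (W1) and (W5), the constituents of $D_0(\rhobar)$ are the $\sigma_b$ with $b\in\cD$, and its subrepresentation with cosocle $\sigma_b$ is $I(b^\circ,b)\subset D_{b^\circ}$.

On a coset $c+2\Z^f$ the signs $\ve_j$ are constant. The intersection of $\cP$ with this coset is the product of the sets
\[
\cP_j=\{x\in c_j+2\Z:\{x,x-\ve_j\}\cap\cW_j\ne\emptyset\}.
\]
Each $\cP_j$ consists of one integer, or of two integers differing by $2$. Let $c^\flat$ be the point of this product nearest to $c$, and put
\[
d_j(c)=\tfrac12|c_j-c_j^\flat|,\qquad d(c)=\sum_jd_j(c).
\]
Since $c^\flat\in\Omega$, we have $d(c)\le f$ for all $c\in\Omega$.

For $a\in\cP$, one of $a_j,a_j^s$ is $0$ or $1$, and $s_j(a)+s_j(a^s)=p-1$. So $n\le s_j(a)\le p-1-n$. It follows that for all $c\in\Z^f$,
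\begin{equation}\label{eq:bound}
n-2d_j(c)\le s_j(c)\le p-1-n+2d_j(c).
\end{equation}

\begin{lem}\label{lem:char}
Let $c\in\Z^f$ with $d(c)\le f$.
\begin{enumerate}
\item If $d(c')\le f+1$ and $\chi_{c'}=\chi_c$, then $c'=c$.
\item The character $\chi_c$ is strongly regular.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Evaluating at $\diag(x,x^{-1})$ gives $\sum_j(s_j(c)-s_j(c'))p^j\equiv0\pmod{q-1}$. We have $d_j(c)+d_j(c')\le n$ for all $j$, with strict inequality for some $j$. So by \eqref{eq:bound} we have $|s_j(c)-s_j(c')|\le p-1$ for all $j$, with strict inequality for some $j$. Hence the sum is zero, and so is each of its terms. Then $e(c)\equiv e(c')\pmod{q-1}$ gives $c_0\equiv c_0'\pmod 2$. Now $s_j(c)=s_j(c')$ gives $c_j=c_j'$ for $j=f-1,\dots,0$ in turn.

(ii) Let $m_j=s_j(c)+2k_j$ with $|k_j|\le1$. We need $\sum_jm_jp^j\not\equiv0\pmod{q-1}$. By \eqref{eq:bound} we have $1\le m_j\le p-2$, unless $f\ge2$ and $d_j(c)=f$. This happens for at most one $j$, and then $-1\le m_j\le p$. Multiplying the sum by a power of $p$, we may assume that this index is $0$. Then $0<\sum_jm_jp^j<q-1$.
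\end{proof}

\subsection{The Iwahori representation \texorpdfstring{$\pi[\m^{f+1}]$}{pi[m\^{}(f+1)]}}

We give a basis of $\pi[\m^{f+1}]$ and check the hypotheses of Theorem~\ref{thm:free}. The next lemma is known (\cite[\S~4]{Br}, \cite[Thm.~3.67]{BHHMS2}), and we include the short proof.

\begin{lem}\label{lem:upper}
\leavevmode
\begin{enumerate}
\item We have $\pi^{I_1}=\bigoplus_{a\in\cP}\F v_a$, where $v_a$ has character $\chi_a$ and generates $I(a^\circ,a)$ under $K_0$.
\item The ideal $J$ kills $\gr\pi^\vee$, and $\pi[\m^{k+1}]/\pi[\m^k]$ embeds in $\bigoplus_{d(c)=k}\chi_c$ for all $k\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (A) and d\'evissage, $\pi^{I_1}$ embeds in the sum of the distinct characters $\chi_a$, $a\in\cD$. By (W2), $\chi_a$ occurs if and only if there is a nonzero map $I(a^s,a)\to D_0(\rhobar)$. The image of such a map must be $I(a^\circ,a)$. So one exists exactly when $a^\circ\in[a^s,a]$, that is, when $a\in\cP$.

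(ii) The module $\gr\pi^\vee$ is generated by the basis $(\xi_a)$ of $\gr^0\pi^\vee$ dual to $(v_a)$. By (B), no $\chi_a^{-1}$ with $a\in\cP$ occurs in degree $1$ or $2$. Hence $J\xi_a=0$. Likewise, by \eqref{eq:rules}, $y_j\xi_a=0$ if $a-2\ve_j(a)\e_j\in\cP$, and $z_j\xi_a=0$ if $a+2\ve_j(a)\e_j\in\cP$. Consider a monomial $\prod_jy_j^{k_j}z_j^{l_j}\xi_a$ that is not killed by these relations. It has character $\chi_c^{-1}$ for $c=a+2\sum_j(l_j-k_j)\ve_j(a)\e_j$. Moreover $c^\flat=a$, the monomial has degree $d(c)$, and it is determined by $c$. Now dualize.
\end{proof}

By Lemmas~\ref{lem:char}(ii) and~\ref{lem:upper}(ii), \emph{Theorem~\ref{thm:free} applies to $\pi$.} Define the \emph{degree} of a nonzero $v\in\pi$ to be the least $k$ with $\m^{k+1}v=0$.

\begin{lem}\label{lem:basis}
\leavevmode
\begin{enumerate}
\item If $d(c)\le f$, the $\chi_c$-eigenspace of $H$ in $\pi[\m^{f+2}]$ is either zero or spanned by a vector $v_c$ of degree $d(c)$. These vectors form a basis of $\pi[\m^{f+1}]$.
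\item Let $c'=c\pm2\ve_j(c)\e_j$. If $Y_j^\pm v_c\ne0$, then $d(c')<d(c)$ and $Y_j^\pm v_c\in\F v_{c'}$.
\item The $I$-representation generated by $v_c$ is spanned by vectors $v_{c'}$ with $c'\in[c^\flat,c]\cap(c+2\Z^f)$, and it contains $v_{c^\flat}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Lemmas~\ref{lem:upper}(ii) and~\ref{lem:char}(i). So does (ii), because $Y_j^\pm v_c$ has degree $<d(c)$ and character $\chi_{c'}$, with $d(c')\le f+1$. As the $Y_j^\pm$ generate $\Lambda$ topologically, (ii) gives the first half of (iii). The representation in (iii) has nonzero $I_1$-invariants, and $v_{c^\flat}$ is the only one of these $v_{c'}$ of degree $0$.
\end{proof}

\subsection{Lifting the socle}

\begin{prop}\label{prop:socle}
Let $\pi_1\subset\pi$ be a subrepresentation and let $\sigma\subset\pi/\pi_1$ be an irreducible $K_0$-subrepresentation. Then $\sigma$ lies in the image of $\pi^{K_1}$. Moreover $\sigma\cong\sigma_c$, where $c\in\cD$ and $c_j\in\{0,1\}$ for all $j\in J_{\rhobar}$. In particular no coordinate of $c$ equals $2$.
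\end{prop}

\begin{proof}
By Theorem~\ref{thm:free}(ii) with $k=1$, the line $\sigma^{I_1}$ is spanned by the image of some $v_c$ with $d(c)\le f$. By \eqref{eq:bound} we have $1\le s_j(c)\le p-2$, so $\sigma\cong\sigma_c$. Write $\ve_j=\ve_j(c)$.

As $s_j(c)\ge1$, the space $\sigma[\m^2]$ contains an eigenvector of character $\chi_c\alpha_j^{-1}$ that is not killed by $Y_j^+$: lower the highest weight vector once in the $j$-th tensor factor. By Theorem~\ref{thm:free}(ii) with $k=2$, it lifts to an eigenvector $v'\in\pi[\m^{f+2}]$. Then $Y_j^+v'$ is a nonzero multiple of $v_c$, so $v'$ has degree $>d(c)$. By Lemma~\ref{lem:basis}(i) this forces
\begin{equation}\label{eq:outward}
d(c-2\ve_j\e_j)>d(c)\qquad\text{for all }j.
\end{equation}

Hence $Y_j^-v_c=0$ for all $j$ by Lemma~\ref{lem:basis}(ii), so $u_-(\cO)$ fixes $v_c$. If $g\in K_1$ is diagonal, then $(g-1)v_c$ has character $\chi_c$ and degree $<d(c)$, so it vanishes. Also $u_+(pb)-1=(u_+(b)-1)^p$ kills $v_c$, because $p>f$. Thus $v_c\in\pi^{K_1}$, which proves the first assertion.

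The vector $v_c$ spans an eigenspace of $\bigoplus_wD_w[\m^{f+1}]$, so it lies in a single summand $D_w$. Then $\sigma_c$ occurs in $D_w$, so $c\in\cD$ and $c^\circ=w$. By Lemma~\ref{lem:basis}(iii) we also have $v_{c^\flat}\in D_w$, so $(c^\flat)^\circ=w$.

Now let $j\in J_{\rhobar}$. By \eqref{eq:outward} we have $c_j^\flat-2\ve_j\notin\cP_j$. If $c_j^\flat\notin\{0,1\}$, then $c_j^\flat-\ve_j\in\{0,1\}$, hence $c_j^\flat-2\ve_j\in\{0,1\}$, and this integer would lie in $\cP_j$. So $c_j^\flat\in\{0,1\}$, and $w_j=c_j^\flat\equiv c_j\pmod2$. Since $|c_j-w_j|\le1$, we get $c_j=w_j$.
\end{proof}

For a subrepresentation $\pi_1\subset\pi$, put
\[\Sigma(\pi_1)=\{b\in\cD:\sigma_b\text{ occurs in }\pi_1^{K_1}\}.\]

\begin{cor}\label{cor:determined}
The representation $\pi$ has finite length and is multiplicity free. For subrepresentations $\pi_1,\pi_2$, we have $\pi_1\subset\pi_2$ if and only if $\Sigma(\pi_1)\subset\Sigma(\pi_2)$.
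\end{cor}

\begin{proof}
If $\pi_1\subsetneq\pi_2$, the $K_0$-socle of $\pi_2/\pi_1$ is nonzero and lies in $\pi_2^{K_1}/\pi_1^{K_1}$ by Proposition~\ref{prop:socle}. So its constituents are labelled by elements of $\Sigma(\pi_2)\setminus\Sigma(\pi_1)$. Hence $\Sigma$ is strictly increasing, the length is finite, and different graded pieces of a composition series have different socles. For the last assertion, $\Sigma(\pi_1)\subset\Sigma(\pi_2)$ implies $\pi_1^{K_1}\subset\pi_2^{K_1}$, since $\pi^{K_1}$ is multiplicity free. Then $\Sigma(\pi_1\cap\pi_2)=\Sigma(\pi_1)$, so $\pi_1\cap\pi_2=\pi_1$.
\end{proof}

We have $b\in\Sigma(\pi_1)$ if and only if $I(b^\circ,b)\subset\pi_1$. For $a\in\cP$ this means $v_a\in\pi_1$, and $\Pi v_a$ is a multiple of $v_{a^s}$. So $\Sigma=\Sigma(\pi_1)$ satisfies
\begin{align}
b\in\Sigma\ &\Longrightarrow\ [b^\circ,b]\subset\Sigma,\label{eq:down}\\
a\in\Sigma\cap\cP\ &\Longrightarrow\ a^s\in\Sigma.\label{eq:swap}
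\end{align}

\section{Finite length in the semisimple case}\label{sec:ss}

We prove Theorem~\ref{thm:local} for semisimple $\rhobar$. The definitions that follow apply to any $\rhobar$.

For $b\in\Omega$, let $\bar b$ be the point of $\{0,1\}^f$ nearest to $b$. The \emph{level} of $b$ is the number of its positive coordinates, so $b$ and $\bar b$ have the same level. Let $\cD_i$ be the set of elements of $\cD$ of level $i$, for $0\le i\le f$.

A \emph{move} replaces an element $w\in\{0,1\}^f$ with $w_k=1$ and $w_{k+1}=0$ by $w'=w-\e_k+\e_{k+1}$. Moves lead from any $w$ to any other element of $\{0,1\}^f$ of the same level: gather the ones in a block, rotate the block, and spread it out again. Write $\mathbf 1=(1,\dots,1)$. If $\rhobar$ is reducible, we attach to a move the point
\begin{equation}\label{eq:move}
a=2w-\mathbf 1+\e_{k+1},\qquad\text{for which}\qquad a^s=2w'-\e_{k+1}.
\end{equation}
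Indeed $a_{k+1}$ is the only even coordinate of $a$, so $\ve(a)=2\e_k-\mathbf 1$. Note that $\bar a=w\in[a^s,a]$ and $\overline{a^s}=w'$.

\begin{prop}\label{prop:ss}
If $\rhobar$ is irreducible, so is $\pi$. If $\rhobar$ is split reducible, then every $\Sigma(\pi_1)$ is a union of sets $\cD_i$, and $\pi$ has length at most $f+1$.
\end{prop}

\begin{proof}
Here $\cW=\{0,1\}^f$, $\cD=\Omega$ and $b^\circ=\bar b$. Let $\Sigma=\Sigma(\pi_1)$. If $\bar b\in\Sigma$, the image of $I(\bar b,b)$ in $\pi/\pi_1$ has no constituent labelled by $\cW$, so it is zero by Proposition~\ref{prop:socle}. Together with \eqref{eq:down}, this shows that $b\in\Sigma$ if and only if $\bar b\in\Sigma$. By \eqref{eq:swap}, for $a\in\cP$ we get that $\bar a\in\Sigma$ implies $\overline{a^s}\in\Sigma$.

If $\rhobar$ is reducible, the point \eqref{eq:move} lies in $\cP$. So $\Sigma\cap\cW$ is stable under moves, and $\Sigma$ is a union of sets $\cD_i$.

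If $\rhobar$ is irreducible, fix $w\in\cW$ and an index $k$. Choose $a\in\Omega$ with $\bar a=w$ as follows: put $a_k=w_k$, and for $j=k-1,k-2,\dots,k-f+1$ in turn choose the parity of $a_j$ so that $(-1)^{a_j}=\ve_j(a)$. Since $\prod_j\theta_j=-1$, we then have $\ve_k(a)=-(-1)^{a_k}$. So $\{a_j,a_j^s\}$ is $\{-1,0\}$ or $\{1,2\}$ for $j\ne k$, and is $\{0,1\}$ for $j=k$. Thus $a\in\cP$, and $\overline{a^s}$ is $w$ with its $k$-th coordinate changed. It follows that $\Sigma$ is empty or equal to $\cD$.

In both cases Corollary~\ref{cor:determined} completes the proof.
\end{proof}

\section{Finite length in the nonsplit case}\label{sec:nonss}

We prove Theorem~\ref{thm:local} for nonsplit reducible $\rhobar$. The point \eqref{eq:move} need no longer lie in $\cP$, so we use $I_1$-invariants of $\pi/\pi_1$ in place of those of $\pi$. Fix a subrepresentation $\pi_1\subset\pi$.

\begin{lem}\label{lem:zero}
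Let $c,c^s\in\Omega$, and let $v\in(\pi/\pi_1)^{I_1}$ be an eigenvector of character $\chi_c$. If $c_k=0$, then every constituent $\sigma_b$ of the $K_0$-representation generated by $v$ has $b_k=0$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:free}(ii) we may assume that $v$ is the image of $v_c$. Let $V\subset\pi$ be the $I$-representation generated by $v_c$, let $X=\Ind_I^{K_0}V$, and let $\overline X$ be the image of $X$ in $\pi$. It suffices to prove the assertion for the constituents of $\overline X$.

By Lemma~\ref{lem:basis}(iii) and (W2), $X$ has a filtration with graded pieces $I(a^s,a)$, for distinct points $a\in[c^\flat,c]\cap(c+2\Z^f)$. The piece with $a=c^\flat$ is a subrepresentation. The boxes $[a^s,a]\subset\Omega$ are disjoint, so $X$ is multiplicity free. Since $0\in\cW_k$ we have $c_k^\flat=0$, so all these points have $a_k=0$.

Suppose the assertion fails. Let $X'\subset\overline X$ be a subrepresentation that is minimal among those having a constituent $\sigma_b$ with $b_k\ne0$. Then $X'$ has cosocle $\sigma_b$, and its other constituents have $k$-th coordinate $0$. Let $[a^s,a]$ be the box containing $b$.

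If $X'$ is irreducible, then $b\in\cW$ by (A). So $a\in\cP$, that is, $a=c^\flat$. As $X$ is multiplicity free, $\sigma_b$ then occurs in the image of $I(a^s,a)$ in $\pi$, which is $I(a^\circ,a)$. This is impossible, since $a_k^\circ=a_k=0$.

Otherwise $X'$ has a quotient that is a nonsplit extension of $\sigma_b$ by some $\sigma_{b'}$ with $b_k'=0$. By (W3), $b$ and $b'$ differ only in the $k$-th coordinate. So $b'\in[a^s,a]$ and $b\in[a^s,b']$. Let $X_b,X_{b'}\subset X$ be the subrepresentations with cosocles $\sigma_b,\sigma_{b'}$. The subquotient $X'$ of $X$ shows that $X_{b'}\subsetneq X_b$, while the subquotient $I(a^s,b')$ shows that $X_b\subsetneq X_{b'}$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:nonss}
We have $\Sigma(\pi_1)=\bigcup_{l<i}\cD_l$ for some $i$ with $0\le i\le f+1$. Hence $\pi$ is uniserial of length at most $f+1$.
\end{prop}

\begin{proof}
Put $\Sigma=\Sigma(\pi_1)$ and $\Sigma'=\cD\setminus\Sigma$. We may assume $\Sigma'\ne\emptyset$. Let $i$ be the least level of an element of $\Sigma'$. Observe that for $a\in\cD$ we have $\bar a\in[a^\circ,a]$, and that an element of $[a^\circ,a]$ either lies in $[\bar a,a]$ or has smaller level than $a$.

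\textbf{Step 1.} Let $a\in\Sigma'$ have level $i$. Suppose that $\bar a\in[a^s,a]$, and that $a^s$ lies in $\{0,1,2\}^f$ and has level $i$. We show that $\overline{a^s}\in\Sigma'$.

The image of $I(a^\circ,a)$ in $\pi/\pi_1$ is nonzero, and by the choice of $i$ its constituents are labelled by elements of $[\bar a,a]$. So it is a quotient of $I(\bar a,a)$, hence of $I(a^s,a)=\Ind_I^{K_0}\chi_a$. Thus $\chi_a$ occurs in $(\pi/\pi_1)^{I_1}$. Applying $\Pi$, we get an eigenvector $v\in(\pi/\pi_1)^{I_1}$ of character $\chi_{a^s}$. Take $\sigma_b$ in the socle of the $K_0$-representation generated by $v$. By Proposition~\ref{prop:socle} we have $b\in\Sigma'$ and $b_j\le1$ for all $j$. By Lemma~\ref{lem:zero}, $b_j=0$ at the $f-i$ indices where $a_j^s=0$. As $b$ has level at least $i$, its other coordinates equal $1$. So $b=\overline{a^s}$.

\textbf{Step 2.} We show that $\cD_i\subset\Sigma'$.

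Take $b\in\Sigma'$ of level $i$ and put $w=\bar b$. Let $\sigma_c$ lie in the socle of the image of $I(b^\circ,b)$ in $\pi/\pi_1$. Then $c\in\Sigma'$ and $\bar c=w$, and no coordinate of $c$ equals $2$ by Proposition~\ref{prop:socle}. So $c\in[a^\circ,a]$ for $a=2w-\mathbf 1\in\cD$, and $a\in\Sigma'$ by \eqref{eq:down}. Since $a^s=2w$, Step 1 gives $w\in\Sigma'$.

Next let $w\in\Sigma'\cap\{0,1\}^f$ be any element of level $i$, and consider a move from $w$ to $w'$. The point $a$ of \eqref{eq:move} lies in $\{-1,0,1\}^f\subset\cD$, and it lies in $\Sigma'$ by \eqref{eq:down}. Step 1 gives $w'\in\Sigma'$. So $\Sigma'$ contains all elements of $\{0,1\}^f$ of level $i$, and hence all of $\cD_i$ by \eqref{eq:down}.

\textbf{Step 3.} We show that $\Sigma$ has no element of level $>i$, by the rotation argument of \cite[\S~4.3.4]{BHHMS3}.

Otherwise let $l>i$ be the least such level. By Step 2, $\Sigma$ has no element of level $l-1$. By \eqref{eq:down} it contains some $w\in\{0,1\}^f$ of level $l$. Any such $w$ lies in $\cW$, for otherwise $[w^\circ,w]$ would contain an element of level $l-1$. By \eqref{eq:swap} and \eqref{eq:down}, $\Sigma$ then contains $\overline{w^s}$, which is the cyclic shift $(w_{j+1})_j$. So all cyclic shifts of $w$ lie in $\cW$. As $w\ne0$, the set $J_{\rhobar}$ contains all indices, which contradicts (W4).

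The last assertion follows from Corollary~\ref{cor:determined}.
\end{proof}

Corollary~\ref{cor:determined} and Propositions~\ref{prop:ss} and~\ref{prop:nonss} prove Theorem~\ref{thm:local}.

\section{The constituents of \texorpdfstring{$\pi$}{pi}}\label{sec:end}

We return to the representation \eqref{eq:pi} and identify its constituents.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (A) and (B), everything in \S\S~\ref{sec:socle}--\ref{sec:nonss} applies to $\pi$. Every constituent of $\pi$ has a multiplicity free $K_0$-socle by Proposition~\ref{prop:socle}. So its endomorphisms are scalars and it is absolutely irreducible. The weights $\sigma_c$ in this socle satisfy $\chi_c\ne\chi_c^s$. By the classification of Barthel and Livn\'e \cite{BL}, a constituent that is not supersingular is therefore a principal series with $K_1$-invariants $\Ind_I^{K_0}\chi$, where $\chi\ne\chi^s$. Such an induced representation has irreducible socle and length at most $2^f$ \cite[\S~2]{BP}.

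If $\rhobar$ is irreducible, then $\pi$ is irreducible and its socle has length $2^f\ge2$. This proves (i).

Let $\rhobar$ be reducible and fix a composition series of $\pi$. For each graded piece $\pi_2/\pi_1$, the set $\Sigma(\pi_2)\setminus\Sigma(\pi_1)$ is a nonempty union of sets $\cD_i$. In this way the levels $0,\dots,f$ are partitioned among the constituents. Let $i$ be the lowest level belonging to $\pi_2/\pi_1$. For $w\in\{0,1\}^f$ of level $i$, the constituents of $I(w^\circ,w)\subset\pi_2$ other than $\sigma_w$ have smaller level, so $\sigma_w$ embeds in $\pi_2/\pi_1$. If $0<i<f$ there are $\binom fi\ge2$ such weights, and $\pi_2/\pi_1$ is supersingular.

By genericity, $\pi_{\rm sub}$ and $\pi_{\rm quot}$ are irreducible and non-isomorphic, and by (C) they are constituents of $\pi$. So their lowest levels are $0$ and $f$, in some order. The remaining constituents are thus supersingular, there are at most $f-1$ of them, and they are pairwise non-isomorphic by Corollary~\ref{cor:determined}. Let $\pi_2/\pi_1$ be the principal series to which level $0$ belongs. The set $\cD_0=\{-1,0\}^f$ already has $2^f$ elements, and $\pi_2^{K_1}/\pi_1^{K_1}$ embeds in $(\pi_2/\pi_1)^{K_1}$. So no other level belongs to $\pi_2/\pi_1$. If $f\ge2$, level $1$ therefore belongs to a third constituent.

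If $\rhobar$ is nonsplit, then $\pi$ is uniserial by Proposition~\ref{prop:nonss}, and (C) shows that $\pi_{\rm sub}$ is its socle and $\pi_{\rm quot}$ its cosocle. This proves (iii). If $\rhobar$ is split, apply (C) to both orderings of $\psi_1,\psi_2$. Each of the two principal series is then both a subrepresentation and a quotient of $\pi$. As each occurs only once in $\pi$, both split off as direct summands. This proves (ii).
\end{proof}

\end{document}
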